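\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\ev}{\Downarrow}
\newcommand{\coh}{\frown}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pg}{\mathbf{g}}
\newcommand{\ph}{\mathbf{h}}
\newcommand{\pj}{\mathbf{j}}
\newcommand{\pk}{\mathbf{k}}
\newcommand{\pM}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\px}{\mathbf{x}}
\newcommand{\py}{\mathbf{y}}
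\newcommand{\pz}{\mathbf{z}}

\begin{document}

\title{Strong normalization of the\\ Calculus of Inductive Constructions\\ with universes and rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it We prove that the Calculus of Inductive Constructions is strongly normalizing when it has, all together, a cumulative hierarchy of universes containing the impredicative sort, inductive families in every sort, strong elimination of the small impredicative families, and an untyped conversion rule with $\eta$. This covers the elimination of equality and accessibility proofs into types, as well as impredicative {\tt Set}. First-order rewrite rules, which may be duplicating, can be added. To our knowledge, earlier proofs leave out either the universes or the strong elimination of impredicative families. The main new tool is an untyped, many-valued evaluation in which any term may be read as a proof. It is preserved by reduction, and it is single-valued inside each type.}

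\section{Introduction}

A proof assistant such as Rocq (formerly Coq) checks a proof by computing with it, so its users need to know that the computation stops. The underlying language grew out of the Calculus of Constructions (CC) \cite{CH88} in several steps. Universes were added in \cite{Coq86,Luo90}. Inductive types followed \cite{CP90,PM93}, giving the Calculus of Inductive Constructions (CIC). Blanqui then showed how to define functions and predicates by rewriting \cite{Bla05}, with the aim of extending Coq.

Strong normalization is known for each of these extensions. But the theorem of \cite{Bla05} has no universe hierarchy, and the difficulty of adding one does not come from user-defined rules. It is already there for the rules of CIC itself. The verified type checker of \cite{MetaCoq} takes normalization as an axiom.

Below we recall what the combination is used for, explain why it resists the known methods, review earlier work, and describe our results.

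\subsection{Advantages of strong elimination}

Let $\star$ be the impredicative sort. An elimination is \emph{strong} if its result is in a universe above $\star$, for instance if it computes a type. Strong elimination of inductive families of sort $\star$ has three main uses.

\medskip\noindent{\bf Transport.} Equality is an inductive family of sort $\star$. Its strong elimination turns a proof of $x=y$ into a function from $P\,x$ to $P\,y$, for $P$ with values in any universe.

\medskip\noindent{\bf Well-founded recursion.} Accessibility for a relation is also of sort $\star$. Its strong elimination defines functions and types by recursion on a termination proof.

\medskip\noindent{\bf Impredicative data.} Data types such as $nat$ can themselves be put in $\star$. This is the setting of \cite{Wer94,Bla05} and of Rocq's impredicative {\tt Set}. Rules like $x+0\to x$ then make more types convertible.

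\subsection{Problems}

The first problem is that types depend on proofs. In a normalization proof every proposition has inhabitants, namely the variables. So a type defined by recursion on an accessibility proof cannot be interpreted from truth values alone: one has to look at the proof term. The proofs in \cite{Wer94,Bla05} do so, but they organize the interpretation along the shape of kinds, which computation cannot change. With universes, a kind can itself be computed from a proof.

The second problem was pointed out by Miquel and Werner \cite{MW03}. Impredicativity forces all proofs to have the same set-theoretic value. A function which is a proof therefore forgets its domain, and $\beta$-reduction of untyped terms no longer preserves values. One cannot just set proofs apart syntactically. By cumulativity, a term whose type is a variable may or may not be a proof, depending on the value of that variable.

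The third problem is that $\beta\eta$-reduction is not confluent on terms with type annotations.

\subsection{Previous works}

In 1990, Luo \cite{Luo90} proved strong normalization for CC with cumulative universes and dependent pairs, without inductive types. Melli\`es and Werner \cite{MW98} later gave a semantic proof for a class of pure type systems with universes.

In 1993, Altenkirch \cite{Alt93} introduced $\Lambda$-sets to treat inductive types with strong elimination in CC. In 1994, Werner \cite{Wer94} treated CIC with small strong elimination and $\eta$, without a universe hierarchy. In the same year, Goguen \cite{Gog94} treated UTT, which has universes, but whose inductive types are predicative and whose equality is typed. Blanqui \cite{Bla05,Bla05b} recovered and generalized strong elimination by means of rewriting, again without universes.

Set-theoretic models with universes and inductive types are given in \cite{LW11,TS18}. They establish consistency, and avoid the second problem by using a typed equality. Barras \cite{Bar12} built normalization models for several fragments of CIC, also with a typed equality. Abel and Coquand \cite{AC20} showed that normalization fails if transport may reduce without inspecting the equality proof. In 2026, inversion properties of conversion were obtained without normalization \cite{Car26}, and weak normalization was shown to imply strong normalization in pure type systems \cite{OAI26}. Neither result gives normalization of CIC.

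\subsection{Contributions}

We prove strong normalization for CIC with universes and with all the forms of strong elimination listed above (Section \ref{sec-cond}). Conversion is untyped and includes $\eta$, and $\star$ is a subtype of every universe. We also allow first-order rules, under a termination condition that replaces the non-duplication condition of \cite{Bla05}.

Recursion is given by eliminators, as in \cite{PM93,Wer94}. We do not treat Rocq's guarded fixpoints, so the axiom of \cite{MetaCoq} is not discharged in its exact form. Nor do we treat the user-defined higher-order and predicate-level rules of \cite{Bla05}. Like the set-theoretic models just cited, the proof uses large cardinals: we work in ZFC with infinitely many inaccessible cardinals.

The new ingredient is our answer to the second problem. We let \emph{every} term evaluate to the value $\bullet$ of proofs, in addition to any other values it may have. Preservation of values by reduction then needs no typing at all. Evaluation is no longer a function, but any two values of a term are \emph{compatible}, and distinct values of one type never are. The same argument validates $\eta$.

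\section{The Calculus of Inductive Constructions}

\subsection{Terms}

The \emph{sorts} are $\star<\Box_0<\Box_1<\cdots$. We write $s^+$ for the sort following $s$. We put $s\cdot s'=\star$ if $s'=\star$, and $s\cdot s'=\max(s,s')$ otherwise. A \emph{signature} is a finite sequence of \emph{symbols} $f$, each with an arity. The terms are
\[ t ::= s \mid x \mid [x:t]t \mid (x:t)t \mid t\,t \mid f(t,\ldots,t) \]
where $[x:T]u$ is an abstraction and $(x:T)U$ a product. Curried versions of the symbols are obtained by abstraction.

\subsection{Notations}

Terms are taken up to renaming of bound variables, and $\FV(t)$ is the set of free variables of $t$. We write $T\Rightarrow U$ for a non-dependent product and $\{\vec x\mapsto\vec t\}$ for a substitution. An \emph{environment} is a list $\vec x:\vec T$ of declarations of distinct variables. Iterated products and abstractions are written $(\vec x:\vec T)U$ and $[\vec x:\vec T]u$.

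\subsection{Rewriting}

A \emph{rule} $l\to r$ has a left-hand side built from symbols and variables and headed by a symbol, with $\FV(r)\subseteq\FV(l)$. All our rules are left-linear. The relation $\to$ is generated by the rules and by $\beta$-reduction, at any position, including inside type annotations.

Conversion treats $\eta$ by the untyped comparison of \cite{Coq91}.

\begin{dfn}[Cumulativity]
Let $\approx$ be the least relation such that:
\begin{itemize}
\item[--] $x\approx x$, $s\approx s$, and $\approx$ is preserved by applications, products and symbols;
\item[--] $[x:T]u\approx[x:T']u'$ if $u\approx u'$;
\item[--] for $x\notin\FV(t)$, $[x:T]u\approx t$ if $u\approx t\,x$, and $t\approx[x:T]u$ if $t\,x\approx u$.
\end{itemize}
We write $T\preceq T'$ if there are reductions $T\to^*U$ and $T'\to^*U'$ such that either $U\approx U'$, or $U=(\vec x:\vec A)s$ and $U'=(\vec x:\vec A')s'$ with $\vec A\approx\vec A'$ and $s\le s'$.
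\end{dfn}

\subsection{Typing}

Each symbol $f$ comes with an environment $\Gamma_f$, whose length is its arity, and an output type $U_f$. For $\Delta=\vec x:\vec T$, the notation $\Gamma\vdash\vec t:\Delta$ means that $\Gamma\vdash t_i:T_i\{\vec x\mapsto\vec t\}$ for all $i$.

\begin{dfn}[Typing]
The empty environment is valid. If $\Gamma\vdash T:s$ and $x$ is new, then $\Gamma,x:T$ is valid. We write $\vdash\Gamma$ for validity. The typing rules are:
\[
\text{(ax)}\ \frac{\vdash\Gamma}{\Gamma\vdash s:s^+}
\qquad
\text{(var)}\ \frac{\vdash\Gamma\quad x:T\in\Gamma}{\Gamma\vdash x:T}
\qquad
\text{(symb)}\ \frac{\vdash\Gamma\quad\Gamma\vdash\vec t:\Gamma_f}{\Gamma\vdash f(\vec t):U_f\{\vec x\mapsto\vec t\}}
\]
\[
\text{(prod)}\ \frac{\Gamma\vdash T:s\quad\Gamma,x:T\vdash U:s'}{\Gamma\vdash(x:T)U:s\cdot s'}
\qquad
\text{(abs)}\ \frac{\Gamma,x:T\vdash u:U\quad\Gamma\vdash(x:T)U:s}{\Gamma\vdash[x:T]u:(x:T)U}
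\]
\[
\text{(app)}\ \frac{\Gamma\vdash t:(x:T)U\quad\Gamma\vdash u:T}{\Gamma\vdash t\,u:U\{x\mapsto u\}}
\qquad
\text{(conv)}\ \frac{\Gamma\vdash t:T\quad\Gamma\vdash T':s\quad T\preceq T'}{\Gamma\vdash t:T'}
\]
where, in (symb), $\vec x$ are the variables of $\Gamma_f$.
\end{dfn}

\section{Conditions of strong normalization}
\label{sec-cond}

\subsection{Inductive types and constructors}

\begin{dfn}[Inductive declaration]
An \emph{inductive declaration} consists of a sort $s$, an environment
\[\Gamma_I=\vec x:\vec X,\ \vec y:\vec Y,\ \vec z:\vec Z\]
of \emph{uniform parameters}, \emph{varying parameters} and \emph{indices}, and finitely many constructors. A constructor $c$ is given by \emph{fields} $\vec a:\vec A_c$, terms $\vec k_c$, and a finite list of \emph{recursive positions}. A recursive position $l$ is given by declarations $\vec b:\vec B_l$ and terms $\vec j_l,\vec k_l$. Let
\[\Theta_c=\vec x:\vec X,\ \vec y:\vec Y,\ \vec a:\vec A_c,\qquad \Theta_l=\Theta_c,\ \vec b:\vec B_l.\]
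The declaration is \emph{admissible} if the following hold, using only earlier symbols:
\begin{itemize}
\item[\bf(I1)] $\Gamma_I$, $\Theta_c$ and $\Theta_l$ are valid;
\item[\bf(I2)] $\Theta_c\vdash\vec x,\vec y,\vec k_c:\Gamma_I$ and $\Theta_l\vdash\vec x,\vec j_l,\vec k_l:\Gamma_I$;
\item[\bf(I3)] if $s\neq\star$, each type in $\vec A_c$ and $\vec B_l$ has type $s$ in the environment before it.
\end{itemize}
It is \emph{small} if $s=\star$ and each type in $\vec A_c$ has type $\star$ in the environment before it. It \emph{allows} a sort $s'$ if $s'=\star$, or $s\ne\star$, or it is small.
\end{dfn}

Smallness puts no restriction on the parameters, the indices or the types $\vec B_l$.

\begin{dfn}[Generated symbols and rules]
\label{def-gen}
A declaration adds the following symbols to the signature, in this order.
\begin{itemize}
\item[--] A symbol $I$, with environment $\Gamma_I$ and $U_I=s$.
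\item[--] The constructors, with $\Gamma_c=\Theta_c,\vec g:\vec G$ and $U_c=I(\vec x,\vec y,\vec k_c)$, where
\[G_l=(\vec b:\vec B_l)\,I(\vec x,\vec j_l,\vec k_l).\]
\item[--] An eliminator $E$ for each sort $s'$ in any chosen finite set of allowed sorts, with $U_E=P\,\vec y\,\vec z\,p$ and
\begin{align*}
\Gamma_E={}&\vec x:\vec X,\ P:(\vec y:\vec Y)(\vec z:\vec Z)(I(\vec x,\vec y,\vec z)\Rightarrow s'),\ \vec m:\vec M,\\
&\vec y:\vec Y,\ \vec z:\vec Z,\ p:I(\vec x,\vec y,\vec z),\\
M_c={}&(\vec y:\vec Y)(\vec a:\vec A_c)(\vec g:\vec G)(\vec h:\vec H)\,P\,\vec y\,\vec k_c\,c(\vec x,\vec y,\vec a,\vec g),\\
H_l={}&(\vec b:\vec B_l)\,P\,\vec j_l\,\vec k_l\,(g_l\,\vec b).
\end{align*}
\end{itemize}
For each $E$ and $c$, it adds the \emph{$\iota$-rule}
\[E(\vec x,P,\vec m,\vec y,\vec z,c(\vec x_0,\vec y_0,\vec a,\vec g))\ \to\ m_c\,\vec y\,\vec a\,\vec g\,\vec r\]
where $\vec x_0,\vec y_0$ are new variables and $r_l=[\vec b:\vec B_l]\,E(\vec x,P,\vec m,\vec j_l,\vec k_l,g_l\,\vec b)$.
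\end{dfn}

For example, equality has uniform parameters $A$ and $x:A$, one index, and one constructor with no field and $k_c=x$. Accessibility has uniform parameters $A$ and $R$, a varying parameter $y:A$, and one constructor. That constructor has no field and one recursive position, with $\vec b=(y':A,\ q:R\,y'\,y)$ and $j_l=y'$. Both declarations are small, whatever the universe of $A$.

\subsection{First-order rewriting}

An inductive type is \emph{primitive} if it has sort $\star$, no parameters and no indices, its fields have earlier primitive types, and all its $\vec B_l$ are empty. A \emph{function symbol} is a further symbol whose argument types and output type are primitive. Let $\mathcal G$ consist of the function symbols and the constructors of primitive types.

A \emph{first-order rule} has both sides built from variables and symbols of $\mathcal G$, and a left-hand side headed by a function symbol. Its left-hand side may contain further function symbols, as in $(x+y)+z\to x+(y+z)$.

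A set of first-order rules is \emph{$\mathcal C_\varepsilon$-terminating} if it terminates on first-order terms together with the two rules $or(x,y)\to x$ and $or(x,y)\to y$, where $or$ is a new symbol \cite{Gra94}. This is the case whenever termination can be shown by a recursive path ordering.

\subsection{Strong normalization conditions}

\begin{dfn}[Strong normalization conditions]
\label{def-cond}
\mbox{}
\begin{itemize}
\item[\bf(A1)] The signature consists of function symbols and of symbols generated by admissible declarations. Each $\Gamma_f$ is valid using only the symbols before $f$.
\item[\bf(A2)] The rules are the $\iota$-rules and a finite set $\mathcal R_1$ of first-order rules.
\item[\bf(A3)] $\mathcal R_1$ is left-linear, confluent and $\mathcal C_\varepsilon$-terminating.
\end{itemize}
\end{dfn}

For generated symbols, the validity required in (A1) is a routine consequence of admissibility. When $\mathcal R_1$ is empty, the conditions merely describe CIC. The following result is proved in Section \ref{sec-proof}.

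\begin{center}
\fbox{\begin{minipage}{110mm}{\bf THEOREM:} Under the conditions of Definition \ref{def-cond}, every typable term is strongly normalizing for the union of $\to$ and $\eta$-reduction.\end{minipage}}
\end{center}

Rocq's sorts are covered by sending {\tt Prop} and {\tt Set} to $\star$, and ${\tt Type}_i$ to $\Box_i$. This map preserves typing and reduction steps. It sends to small declarations the empty and singleton propositions, the types of predicative {\tt Set}, and the types of impredicative {\tt Set} that admit strong elimination. Some smallness condition is necessary, because of Girard's paradox \cite{Coq86}.

\begin{thm}[Decidability of cumulativity]
Under the same conditions, $T\preceq T'$ is decidable for typable $T$ and $T'$.
\end{thm}

\begin{proof}
Reduction is finitely branching, so $T$ and $T'$ have finitely many reducts. The relation $\approx$ is decidable, since each of its clauses, read backwards, decreases the number of abstractions, or else keeps it and decreases the size.
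\end{proof}

The main theorem applies in particular to the variant of the calculus in which $\approx$ is syntactic equality. For that variant, with $\mathcal R_1$ empty, it supplies the hypothesis of the usual proofs of logical consistency and of decidability of type-checking \cite{Luo90,Wer94}.

\section{Correctness of the conditions}
\label{sec-proof}

We use reducibility candidates \cite{GLT89}. Several ingredients are borrowed.
\begin{itemize}
\item[--] A type is a family of candidates indexed by set-theoretic values, as in \cite{Alt93,MW98}.
\item[--] A function receives a term together with its value, as in \cite{Wer94,Bla05}.
\item[--] A function that returns only proofs collapses to a single value, as with Aczel's encoding \cite{Acz99,LW11}.
\item[--] Candidates consist of unannotated terms, as in \cite{Wer94}. Annotations are kept as dummy arguments, as in \cite{GN91}.
\end{itemize}
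Subject reduction is not used.

\subsection{Realizers}

\begin{dfn}[Realizers]
The \emph{realizers} are given by $u::=x\mid\lambda x.u\mid u\,u\mid f(\vec u)$, where $f$ is a symbol, a sort (of arity $0$), or a new binary symbol $\pi$. A term $t$ is translated to a realizer $t^\circ$ by
\[([x:T]u)^\circ=(\lambda w.\lambda x.u^\circ)\,T^\circ\quad(w\text{ new}),\qquad((x:T)U)^\circ=\pi(T^\circ,\lambda x.U^\circ),\]
and homomorphically in the other cases.

On realizers, $\to$ is generated by $\beta$, $\eta$, and the rules $l\to r^\circ$ for each rule $l\to r$. We write $\SN$ for the set of strongly normalizing realizers. The \emph{class} $[u]$ of $u$ is the set of realizers convertible to $u$.
\end{dfn}

\begin{lem}[Simulation]
\label{lem-sim}
The translation commutes with substitution. If $t\to t'$ or $t\to_\eta t'$, then $t^\circ\to^+t'^\circ$. If $t\approx t'$, then $[t^\circ]=[t'^\circ]$.
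\end{lem}

\begin{proof}
All three claims follow by induction. Every subterm of $t$ has its translation in $t^\circ$. A $\beta$-step or an $\eta$-step is simulated by dropping the dummy argument and then making the same step. For $\approx$, drop the dummy arguments and use $\eta$.
\end{proof}

The next proof is Gramlich's interpretation of aliens \cite{Gra94}. It was used in a higher-order setting in \cite{FK11}.

\begin{lem}[Pre-computability of first-order symbols]
\label{lem-fo}
If $g\in\mathcal G$ and $\vec u\in\SN$, then $g(\vec u)\in\SN$. The same holds for $\mathcal R_1$-reduction alone in place of $\to$.
\end{lem}

\begin{proof}
Call a realizer an \emph{alien} if it is not headed by a symbol of $\mathcal G$. Call it \emph{good} if it is built from aliens in $\SN$ by symbols of $\mathcal G$. Every member of $\SN$ is good.

To each good $u$ we associate a first-order term $|u|$. Put $|g(\vec u)|=g(|\vec u|)$ for $g\in\mathcal G$. For an alien $u$ whose one-step reducts are $u_1,\dots,u_n$, listed in some fixed order, put
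\[|u|=or(|u_1|,\dots or(|u_n|,o)\dots)\]
with $o$ a fixed variable. This defines $|u|$ on $\SN$, where the union of reduction and the subterm relation is well-founded, and then on all good realizers.

Let $u$ be good and $u\to u'$. Then $u'$ is good. If the step is inside a maximal alien, $|u|$ reduces to $|u'|$ by one or more $or$-steps. Otherwise it is a step of $\mathcal R_1$ above the aliens, and $|u|$ reduces to $|u'|$ by the same rule. So $u\in\SN$ by {\bf(A3)}. The argument for $\mathcal R_1$ alone is identical.
\end{proof}

\begin{lem}[Confluence]
\label{lem-confl}
Reduction of realizers is confluent.
\end{lem}

\begin{proof}
The system formed by $\beta$, $\eta$ and the $\iota$-rules is left-linear, and its only critical pairs are the trivial ones between $\beta$ and $\eta$. Such a system is confluent \cite{OR94}.

By Lemma \ref{lem-fo} and induction on realizers, $\mathcal R_1$ terminates on realizers. Its critical pairs are joinable, so it is confluent on them.

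There is no critical pair between the two systems. Left-linear higher-order systems with no mutual critical pair commute \cite{Oos94}, and a union of commuting confluent relations is confluent.
\end{proof}

No rule is headed by a constructor. Hence, if a class contains $c(\vec u)$, then each of its members reduces to some $c(\vec u\,')$, and the class determines both $c$ and the classes of the arguments.

\subsection{Reducibility candidates}

A realizer is \emph{neutral} if it is neither an abstraction nor headed by a constructor.

\begin{dfn}[Reducibility candidates]
A \emph{candidate} is a set $C$ of realizers such that:
\begin{itemize}
\item[\bf(R1)] $C\subseteq\SN$;
\item[\bf(R2)] if $u\in C$ and $u\to u'$, then $u'\in C$;
\item[\bf(R3)] a neutral realizer whose one-step reducts are all in $C$ is in $C$.
\end{itemize}
\end{dfn}

The set $\SN$ is a candidate, and every candidate contains the variables.

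\begin{lem}[Head expansion]
\label{lem-exp}
If $C$ is a candidate, $u\in\SN$ and $t\{x\mapsto u\}\in C$, then $(\lambda x.t)\,u\in C$.
\end{lem}

\begin{proof}
Note that $t\in\SN$. We use (R3), by induction on the reducts of $t$ and $u$. A step in $t$ or $u$ preserves the hypotheses, by (R2). The $\beta$-step gives $t\{x\mapsto u\}$, and so does an $\eta$-step at $\lambda x.t$.
\end{proof}

Fix inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. Realizers are coded as hereditarily finite sets.

\begin{dfn}[Values and compatibility]
A \emph{value} is a member of $\bigcup_iV_{\kappa_i}$. A \emph{point} is a pair $(K,v)$ of a class and a value. We single out three disjoint kinds of values:
\begin{itemize}
\item[--] the value $\bullet=\emptyset$;
\item[--] the \emph{atoms}, which are the pairs $(0,z)$;
\item[--] the \emph{maps}, which are the pairs $(1,\varphi)$ with $\varphi$ a function from a set of points to values.
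\end{itemize}
We define \emph{compatibility} $\coh$ by induction on rank. Two points are compatible if they have the same class and compatible values. Two values are compatible except in the following cases:
\begin{itemize}
\item[--] they are distinct atoms;
\item[--] they are maps $(1,\varphi)$ and $(1,\psi)$, and there are compatible points $\pa\in\mathrm{dom}\,\varphi$ and $\pb\in\mathrm{dom}\,\psi$ such that $\varphi(\pa)$ and $\psi(\pb)$ are not compatible.
\end{itemize}
A set $X$ of values is \emph{discrete} if, for $v,w\in X$, we have $v\coh w$ exactly when $v=w$.
\end{dfn}

Any set of atoms is discrete. Since $\bullet$ is compatible with everything, $\{\bullet\}$ is the only discrete set containing $\bullet$. Bold letters denote points or tuples of points.

\begin{dfn}[Semantic types]
A \emph{semantic type} $\bA$ is a family of candidates $(\bA_v)_{v\in|\bA|}$, indexed by a non-empty discrete set $|\bA|$ and regarded as an atom. It is \emph{small} if $|\bA|=\{\bullet\}$.

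A realizer $u$ \emph{realizes} $(K,v)$ in $\bA$ if $v\in|\bA|$ and $u\in K\cap\bA_v$. The set of points having a realizer in $\bA$ is $\Pt(\bA)$.

Let $|\bU_\star|$ be the set of small semantic types, and $|\bU_{\Box_i}|$ the set of semantic types in $V_{\kappa_i}$. Taking all candidates equal to $\SN$ makes $\bU_s$ a semantic type.
\end{dfn}

We have $\bU_s\in|\bU_{s^+}|$, and $|\bU_s|\subseteq|\bU_{s'}|$ for $s\le s'$. The set $\Pt(\bA)$ is never empty, since it contains $([x],v)$ for every $v\in|\bA|$. If $u$ realizes a point, so do the reducts of $u$.

\begin{dfn}[Products]
For a function $\varphi$ on $\Pt(\bA)$, let $\lam\,\varphi$ be $\bullet$ if $\varphi$ is constantly $\bullet$, and $(1,\varphi)$ otherwise. Put $\bullet\cdot\pa=\bullet$ and $(1,\varphi)\cdot\pa=\varphi(\pa)$, so that $(\lam\,\varphi)\cdot\pa=\varphi(\pa)$ in both cases.

Let $\bB$ be a function from $\Pt(\bA)$ to semantic types, lying in some $V_{\kappa_i}$. Define
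\begin{align*}
|\Pi(\bA,\bB)|&=\{\lam\,\varphi\mid\varphi(\pa)\in|\bB(\pa)|\text{ for all }\pa\in\Pt(\bA)\},\\
\Pi(\bA,\bB)_v&=\{t\mid t\,u\in\bB(\pa)_{v\cdot\pa}\text{ whenever $u$ realizes $\pa$ in $\bA$}\}.
\end{align*}
\end{dfn}

We also apply points to points: if $\pp=([t],v)$ and $\pa$ has class $[u]$, then $\pp\cdot\pa=([t\,u],v\cdot\pa)$.

\begin{lem}[Correctness of products]
\label{lem-prod}
\mbox{}
\begin{itemize}
\item[(a)] $\Pi(\bA,\bB)$ is a semantic type.
\item[(b)] If $\bA\in|\bU_s|$ and every $\bB(\pa)\in|\bU_{s'}|$, then $\Pi(\bA,\bB)\in|\bU_{s\cdot s'}|$.
\item[(c)] Let $v\in|\Pi(\bA,\bB)|$ and $T\in\SN$. If $t\{x\mapsto u\}\in\bB(\pa)_{v\cdot\pa}$ whenever $u$ realizes $\pa$ in $\bA$, then $(\lambda w.\lambda x.t)\,T\in\Pi(\bA,\bB)_v$ for $w$ new.
\end{itemize}
\end{lem}

\begin{proof}
(a) The index set is non-empty by choice. If all the $\bB(\pa)$ are small, it is $\{\bullet\}$. Otherwise some $|\bB(\pa)|$ does not contain $\bullet$, so the index set consists of maps with domain $\Pt(\bA)$. Two points of that domain are compatible exactly when they are equal. So two such maps are compatible exactly when they are pointwise compatible, that is, equal.

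For (R1), apply $t$ to a variable. (R2) is immediate. For (R3), let $t$ be neutral with all its one-step reducts in $\Pi(\bA,\bB)_v$, and let $u$ realize $\pa$. The reducts of $t\,u$ are of the form $t'\,u$ or $t\,u'$, and $u'$ realizes $\pa$. So $t\,u\in\bB(\pa)_{v\cdot\pa}$ by (R3) and induction on the reducts of $u$.

(b) If $s'=\star$, the product is small. Otherwise let $s\cdot s'=\Box_i$. Since $\kappa_i$ is inaccessible, $\Pt(\bA)$, $\bB$ and the product all lie in $V_{\kappa_i}$.

(c) Lemma \ref{lem-exp} gives first $\lambda x.t\in\Pi(\bA,\bB)_v$, and then the claim.
\end{proof}

\subsection{Interpretation schema}

An \emph{interpretation} assigns, to each symbol $f$ of an initial segment $\Sigma$ of the signature, a function $\hat f$ from a set of tuples of points to values. We require that $\hat f$ send componentwise compatible tuples to compatible values.

A \emph{valuation} $\rho$ assigns a point to each variable. We write $t/\rho$ for the class of $t^\circ\sigma$, where $\sigma$ sends each free variable $x$ to any member of the class of $\rho(x)$.

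\begin{dfn}[Evaluation]
The relation $t\ev_\rho v$ between terms and values is defined by the clauses below. For a point $\pa=(K,v)$, we write $t\ev_\rho\pa$ when $t/\rho=K$ and $t\ev_\rho v$.
\begin{itemize}
\item[(erase)] $t\ev_\rho\bullet$ for every term $t$.
\item[(var)] $x\ev_\rho v$ if $v$ is the value of $\rho(x)$.
\item[(sort)] $s\ev_\rho\bU_s$.
\item[(prod)] $(x:T)U\ev_\rho\Pi(\bA,\bB)$ if $T\ev_\rho\bA$ and $U\ev_{\rho[x\mapsto\pa]}\bB(\pa)$ for all $\pa\in\Pt(\bA)$.
\item[(abs)] $[x:T]u\ev_\rho\lam\,\varphi$ if $T\ev_\rho\bA$, $\mathrm{dom}\,\varphi=\Pt(\bA)$, and $u\ev_{\rho[x\mapsto\pa]}\varphi(\pa)$ for all $\pa\in\Pt(\bA)$.
\item[(app)] $t\,u\ev_\rho\varphi(\pa)$ if $t\ev_\rho(1,\varphi)$ and $u\ev_\rho\pa\in\mathrm{dom}\,\varphi$.
\item[(symb)] $f(\vec t)\ev_\rho\hat f(\pa)$ if $f\in\Sigma$ and $\vec t\ev_\rho\pa\in\mathrm{dom}\,\hat f$.
\end{itemize}
Here $\bA$ and the $\bB(\pa)$ range over semantic types. A \emph{denotation} of $T$ is a semantic type to which $T$ evaluates.
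\end{dfn}

Evaluation of $t$ depends only on the free variables and the symbols of $t$. A value other than $\bullet$ can only be obtained by the clause matching the shape of $t$.

\begin{lem}[Coherence]
\label{lem-coh}
Assume that $t\approx t'$ and that $\rho(x)\coh\rho'(x)$ for all $x$. If $t\ev_\rho v$ and $t'\ev_{\rho'}v'$, then $v\coh v'$.
\end{lem}

\begin{proof}
By induction on the derivation of $t\approx t'$. We may assume that neither value is $\bullet$. By Lemma \ref{lem-sim}, $u\approx u'$ implies $u/\rho=u'/\rho'$.
\begin{itemize}
\item[--] Variables and sorts are immediate.
\item[--] Applications. By induction hypothesis, the two maps are compatible and so are the two argument points. Hence so are the results.
\item[--] Symbols. The two tuples are compatible by induction hypothesis, hence so are their images under $\hat f$.
\item[--] Products. The denotations of the two domains are compatible atoms, so they are equal, say to $\bA$. Each $\pa\in\Pt(\bA)$ is compatible with itself. By induction hypothesis, the two codomains have the same denotation at $\pa$. Hence $v=v'$.
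\item[--] Two abstractions with bodies $u\approx u'$. Let $v=(1,\varphi)$ and $v'=(1,\varphi')$, and take compatible points $\pa,\pa'$ in their domains. The induction hypothesis for $\rho[x\mapsto\pa]$ and $\rho'[x\mapsto\pa']$ gives $\varphi(\pa)\coh\varphi'(\pa')$.
\item[--] $t=[x:T]u$ with $u\approx t'x$ and $x\notin\FV(t')$. Then $v=(1,\varphi)$. If $v'$ is not a map, the values are compatible by definition. Otherwise let $v'=(1,\varphi')$, and take $\pa,\pa'$ as before. We have $u\ev_{\rho[x\mapsto\pa]}\varphi(\pa)$ and $t'x\ev_{\rho'[x\mapsto\pa']}\varphi'(\pa')$, so the induction hypothesis applies. The remaining case is symmetric.\qedhere
\end{itemize}
\end{proof}

The relation $\approx$ is reflexive. So, if every $\rho(x)$ is compatible with itself, a term has \emph{at most one value in any given discrete set}. In particular, it has at most one denotation. We refer to this fact as \emph{uniqueness}.

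\begin{lem}[Substitution]
\label{lem-subs}
Assume that $x\theta\ev_\rho\rho'(x)$ for all $x\in\FV(t)$. If $t\ev_{\rho'}v$, then $t\theta\ev_\rho v$.
\end{lem}

\begin{proof}
By induction on $t$. The case $v=\bullet$ is (erase), and the case of a variable is the hypothesis. Otherwise we apply the same clause to $t\theta$, using $u\theta/\rho=u/\rho'$ for the arguments $u$. Under a binder, we choose the bound variable new and extend both valuations by the same point.
\end{proof}

\begin{dfn}[Fitting tuples]
Let $\Gamma=\vec x:\vec T$. We identify a tuple $\pa$ of points with the valuation sending $x_i$ to $\pa_i$ and every other variable $y$ to $([y],\bullet)$.

The tuple \emph{fits} $\Gamma$ if each $T_i$ has a denotation $\bT_i$ under $\pa_1,\dots,\pa_{i-1}$, and $\pa_i\in\Pt(\bT_i)$. Realizers $\vec u$ \emph{realize} $\pa$ if each $u_i$ realizes $\pa_i$ in $\bT_i$. The environment $\Gamma$ is \emph{total} if each $T_i$ has a denotation under every tuple fitting the declarations before it. We use the same words for declarations placed after an environment for which a fitting tuple has been fixed.
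\end{dfn}

Uniqueness holds under every fitting tuple.

\begin{dfn}[Computable symbol]
\label{def-comp}
A symbol $f$ is \emph{computable} if:
\begin{itemize}
\item[\bf(C1)] $\Gamma_f$ is total, and $\mathrm{dom}\,\hat f$ is the set of tuples fitting $\Gamma_f$;
\item[\bf(C2)] under each such tuple $\pa$, $U_f$ has a denotation $\bT$, we have $\hat f(\pa)\in|\bT|$, and $f(\vec u)\in\bT_{\hat f(\pa)}$ whenever $\vec u$ realizes $\pa$;
\item[\bf(C3)] for each rule $l\to r$ headed by $f$, $l\ev_\rho v$ implies $r\ev_\rho v$.
\end{itemize}
\end{dfn}

Two compatible tuples fitting the same environment are equal, by uniqueness and discreteness applied one component at a time. So a function $\hat f$ satisfying (C1) and (C2) can be added to an interpretation of the earlier symbols.

For the rest of this subsection, all the symbols of $\Sigma$ are assumed computable.

\begin{lem}[Invariance by reduction]
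\label{lem-red}
If $t\ev_\rho v$ and $t\to t'$, then $t'\ev_\rho v$.
\end{lem}

\begin{proof}
By induction on $t$. If $v=\bullet$, use (erase). Assume that $v\ne\bullet$.
\begin{itemize}
\item[--] The step is in a proper subterm. By Lemma \ref{lem-sim}, no class changes. We apply the induction hypothesis to the premises and use the same clause.
\item[--] $t=([x:T]u)\,u'$ and $t'=u\{x\mapsto u'\}$. Then $v=\varphi(\pa)$, where $u'\ev_\rho\pa\in\mathrm{dom}\,\varphi$ and $(1,\varphi)$ was obtained by (abs). So $u\ev_{\rho[x\mapsto\pa]}v$, and Lemma \ref{lem-subs} applies.
\item[--] $t=l\theta$ and $t'=r\theta$ for a rule $l\to r$. The head of $l$ is in $\Sigma$, since $v\ne\bullet$. Each variable $x$ of $l$ occurs once. If the derivation evaluates the corresponding occurrence of $x\theta$, let $\rho'(x)$ be the point it obtains. Otherwise that occurrence is inside a subterm evaluated by (erase), and we put $\rho'(x)=(x\theta/\rho,\bullet)$. In both cases $x\theta\ev_\rho\rho'(x)$. The same uses of (symb) and (erase) give $l\ev_{\rho'}v$. By (C3), $r\ev_{\rho'}v$, and Lemma \ref{lem-subs} concludes.\qedhere
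\end{itemize}
\end{proof}

\begin{thm}[Computability of well-typed terms]
\label{thm-fund}
Consider derivations using only symbols of $\Sigma$. Let $\rho$ be a tuple fitting $\Gamma$.
\begin{itemize}
\item[(a)] Every valid environment is total.
\item[(b)] If $\Gamma\vdash t:T$, then $T$ has a denotation $\bT$ under $\rho$, and $t$ evaluates to a unique $\pa\in\Pt(\bT)$. Moreover, $t^\circ\sigma$ realizes $\pa$ whenever the substitution $\sigma$ realizes $\rho$.
\item[(c)] If $\Gamma\vdash\vec t:\Delta$ with $\Delta$ total, then $\vec t$ evaluates under $\rho$ to a tuple fitting $\Delta$. This tuple is realized by $\vec t^{\,\circ}\sigma$ whenever $\sigma$ realizes $\rho$.
\end{itemize}
\end{thm}

\begin{proof}
We first note that (c) follows from (b) for the components. Let $\Delta=\vec x:\vec T$, and assume that $t_1,\dots,t_{i-1}$ evaluate to a fitting tuple. Under this tuple $T_i$ has a denotation, by totality. By Lemma \ref{lem-subs}, it is also the denotation of $T_i\{\vec x\mapsto\vec t\}$ under $\rho$. So (b) provides the next point.

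We prove (a) and (b) by induction on derivations. The point in (b) is unique because $|\bT|$ is discrete. If (b) holds for $\Gamma\vdash T:s$, then $T$ has a denotation in $|\bU_s|$ and $T^\circ\sigma\in\SN$. This gives (a). There remain the typing rules.

\smallskip\noindent{\bf(ax)} We have $s\ev_\rho\bU_s\in|\bU_{s^+}|$, and $s$ is in normal form.

\smallskip\noindent{\bf(var)} By definition of fitting and realizing.

\smallskip\noindent{\bf(symb)} By (C1) and (c), the arguments evaluate to a tuple in $\mathrm{dom}\,\hat f$. We conclude by (C2), using Lemma \ref{lem-subs} for the output type.

\smallskip\noindent{\bf(prod)} By induction hypothesis, $T$ has a denotation $\bA\in|\bU_s|$. For each $\pa\in\Pt(\bA)$, $U$ has a denotation $\bB(\pa)\in|\bU_{s'}|$ under $\rho[x\mapsto\pa]$. So $(x:T)U$ evaluates to $\Pi(\bA,\bB)$, which is in $|\bU_{s\cdot s'}|$ by Lemma \ref{lem-prod}. Choose $x$ new. Then $x$ realizes a point of $\bA$, so $U^\circ\sigma\in\SN$. As $T^\circ\sigma\in\SN$ too, $\pi(T^\circ\sigma,\lambda x.U^\circ\sigma)\in\SN$.

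\smallskip\noindent{\bf(abs)} By the second premise, $(x:T)U$ has a denotation, necessarily of the form $\Pi(\bA,\bB)$ given by (prod), and $T^\circ\sigma\in\SN$. By the first premise and uniqueness, $u$ evaluates under $\rho[x\mapsto\pa]$ to some $\varphi(\pa)\in|\bB(\pa)|$, for each $\pa\in\Pt(\bA)$. So $[x:T]u\ev_\rho\lam\,\varphi$. The claim on realizers follows from the first premise and Lemma \ref{lem-prod}(c).

\smallskip\noindent{\bf(app)} The term $t$ evaluates to some $v\in|\Pi(\bA,\bB)|$, where $\bA$ is the denotation of $T$. The term $u$ evaluates to some $\pa\in\Pt(\bA)$. Then $t\,u\ev_\rho v\cdot\pa$, by (erase) if $v=\bullet$ and by (app) otherwise. By Lemma \ref{lem-subs}, $U\{x\mapsto u\}$ has denotation $\bB(\pa)$. Finally, $(t\,u)^\circ\sigma\in\bB(\pa)_{v\cdot\pa}$ by definition of the product.

\smallskip\noindent{\bf(conv)} By induction hypothesis, $T$ and $T'$ have denotations $\bT$ and $\bT'$. It suffices to show that $|\bT|\subseteq|\bT'|$ and that $\bT_v=\bT'_v$ for $v\in|\bT|$. By Lemma \ref{lem-red}, the reducts $U$ and $U'$ witnessing $T\preceq T'$ have the same denotations $\bT$ and $\bT'$. If $U\approx U'$, then $\bT=\bT'$ by Lemma \ref{lem-coh}.

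Otherwise $U=(\vec x:\vec A)s$ and $U'=(\vec x:\vec A')s'$, and we argue by induction on the length of $\vec x$. The property holds for $\bU_s$ and $\bU_{s'}$. The first domains have the same denotation, by Lemma \ref{lem-coh}. And the property passes from two families over the same domain to their products.
\end{proof}

For a function $\psi$ on the tuples fitting a total list of declarations $\vec b:\vec B$, we write $\lam\,\psi$ for the result of applying $\lam$ once per variable. If the list is empty, this is the unique value of $\psi$. Iterated application is written $v\cdot\pb$.

\begin{lem}[Iterated products]
\label{lem-iter}
Assume that $(\vec b:\vec B)C$ has a denotation $\bT$ under a fitting tuple. Then $C$ has a denotation $\bC(\pb)$ for each $\pb$ fitting $\vec B$. The members of $|\bT|$ are the values $\lam\,\psi$ with $\psi(\pb)\in|\bC(\pb)|$ for all $\pb$. Moreover, $t\in\bT_v$ if and only if $t\,\vec u\in\bC(\pb)_{v\cdot\pb}$ whenever $\vec u$ realizes $\pb$.
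\end{lem}

\begin{proof}
By induction on the length of $\vec b$, since a product can only obtain a denotation by (prod).
\end{proof}

\subsection{Interpretation of inductive types and constructors}

Consider an admissible declaration, and assume that all earlier symbols are computable. Fix a tuple $\px$ fitting the uniform parameters.

By (I1), (I2) and Theorem \ref{thm-fund}, the terms $\vec k_c$ evaluate, under each tuple $\px,\py,\pa$ fitting $\Theta_c$, to a tuple $\pk_c(\py,\pa)$. Likewise, $\vec j_l$ and $\vec k_l$ evaluate under $\px,\py,\pa,\pb$ to tuples $\pj_l(\py,\pa,\pb)$ and $\pk_l(\py,\pa,\pb)$. Both $\px,\py,\pk_c$ and $\px,\pj_l,\pk_l$ fit $\Gamma_I$. We omit the arguments when they are clear.

We define first the values, which are well-founded trees as in \cite{Dyb91}, and then their realizers.

\begin{dfn}[Trees]
Let $\node(c,\pa,\vec\gamma)$ be $\bullet$ if $s=\star$, and an atom coding $(c,\pa,\vec\gamma)$ otherwise. Given a family of sets $W(\py)$, say that $(c,\pa,\vec\gamma)$ is a \emph{shape over $\py$} if:
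\begin{itemize}
\item[--] $\pa$ fits $\vec A_c$ under $\px,\py$;
\item[--] for each recursive position $l$, $\gamma_l=\lam\,\psi_l$ for a function $\psi_l$ such that $\psi_l(\pb)\in W(\pj_l(\py,\pa,\pb))$ for all $\pb$ fitting $\vec B_l$.
\end{itemize}
If $s=\star$, take $W(\py)=\{\bullet\}$. Otherwise, let $W$ be the least family such that $W(\py)$ contains a fixed atom $\bot$, distinct from all nodes, and the nodes of all the shapes over $\py$.
\end{dfn}

\begin{lem}[Size of the trees]
\label{lem-size}
If $s=\Box_i$, then $W$ is well defined and $W(\py)\in V_{\kappa_i}$.
\end{lem}

\begin{proof}
Let $\kappa=\kappa_i$. By (I3) and Theorem \ref{thm-fund}, the denotations of the types in $\vec A_c$ and $\vec B_l$ are in $V_\kappa$. Hence so are the sets of tuples fitting them. Thus $W$ is the least fixpoint of a monotonic operator on families of subsets of $V_\kappa$.

Fix $\py$, and let $D$ be the closure of $\{\py\}$ under the operations $\py'\mapsto\pj_l(\py',\pa,\pb)$. It is a countable union of sets of size less than $\kappa$, so its size is less than $\kappa$. Choose a regular infinite cardinal $\mu<\kappa$ greater than the size of every set of tuples $\pb$ met over $D$. On $D$, the iteration of the operator is stationary from stage $\mu$ on. By induction and inaccessibility, every iterate up to $\mu$, restricted to $D$, is a family of members of $V_\kappa$.
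\end{proof}

\begin{dfn}[Interpretation of inductive types]
\label{def-ind}
For an ordinal $\alpha$ and $v\in W(\py)$, let $\bI^\alpha(\py,\pz)_v$ be the set of $t\in\SN$ with the following property. Whenever $t\to^*c(\vec x_0,\vec y_0,\vec a\,',\vec g\,')$ with $c$ a constructor of $I$, there is a shape $(c,\pa,\vec\gamma)$ over $\py$ such that:
\begin{itemize}
\item[\bf(D1)] $\vec x_0$ and $\vec y_0$ belong to the classes of $\px$ and $\py$, and $\vec a\,'$ realizes $\pa$;
\item[\bf(D2)] $v=\node(c,\pa,\vec\gamma)$ and $\pz=\pk_c(\py,\pa)$;
\item[\bf(D3)] for each $l$, whenever $\vec b\,'$ realizes a tuple $\pb$ fitting $\vec B_l$, there is $\beta<\alpha$ such that $g'_l\,\vec b\,'\in\bI^\beta(\pj_l,\pk_l)_{\gamma_l\cdot\pb}$.
\end{itemize}
These sets increase with $\alpha$, so they are eventually constant. Let $\bI(\py,\pz)_v$ be their limit, and put $\hat I(\px,\py,\pz)=\bI(\py,\pz)=(\bI(\py,\pz)_v)_{v\in W(\py)}$.
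\end{dfn}

The limit satisfies the same description, with $\bI$ in place of $\bI^\beta$ in (D3). If $s\neq\star$, the value $v$ records the fields. If $s=\star$, only the realizer does.

\begin{lem}[Computability of inductive types and constructors]
\label{lem-cons}
Each $\bI^\alpha(\py,\pz)_v$ is a candidate, and $I$ is computable. Each constructor $c$ is computable, with $\hat c(\px,\py,\pa,\pg)=\node(c,\pa,\vec\gamma)$, where $\vec\gamma$ are the values of the points $\pg$.
\end{lem}

\begin{proof}
(R1) and (R2) are immediate. For (R3), a neutral $t$ is not headed by a constructor. So each of its reducts headed by a constructor is a reduct of one of its one-step reducts.

The set $W(\py)$ is non-empty and discrete. With Lemma \ref{lem-size}, this gives $\bI(\py,\pz)\in|\bU_s|$. No rule is headed by $I$ or $c$, so (C3) is vacuous, and these symbols yield members of $\SN$ when applied to members of $\SN$. The totality of $\Gamma_I$, and then of $\Gamma_c$, follows from (A1) and Theorem \ref{thm-fund}. In particular, $I$ is computable.

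Let $\px,\py,\pa,\pg$ fit $\Gamma_c$. The denotation of $U_c$ is $\bI(\py,\pk_c)$. By Lemma \ref{lem-iter} applied to the $G_l$, $(c,\pa,\vec\gamma)$ is a shape over $\py$, so its node is in $W(\py)$.

Let $\vec u$ realize the tuple. Every reduct of $c(\vec u)$ is of the form $c(\vec u\,')$, where $\vec u\,'$ realizes the same tuple. So this one shape satisfies (D1) and (D2) for all the reducts, and it satisfies (D3) by Lemma \ref{lem-iter}.
\end{proof}

\subsection{Interpretation of eliminators}

Let $\pp=(K,v)$ be a point of $\bI(\py,\pz)$. Its \emph{height} is the least $\alpha$ such that $K$ meets $\bI^\alpha(\py,\pz)_v$. It is \emph{canonical} if $K$ contains a realizer headed by a constructor of $I$.

A \emph{decomposition} of $\pp$ is a triple $(c,\pa,\pg)$ such that $\px,\py,\pa,\pg$ fits $\Gamma_c$, $\pk_c(\py,\pa)=\pz$, and the term $c(\vec x,\vec y,\vec a,\vec g)$ has class $K$ under this tuple, with $\hat c(\px,\py,\pa,\pg)=v$.

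\begin{lem}[Decomposition]
\label{lem-dec}
\mbox{}
\begin{itemize}
\item[(a)] Assume that $t\in K\cap\bI^\alpha(\py,\pz)_v$ reduces to $c(\vec x_0,\vec y_0,\vec a\,',\vec g\,')$, with $c$ a constructor of $I$. Then $\pp$ has a decomposition $(c,\pa,\pg)$ such that $\vec a\,',\vec g\,'$ realize $\pa,\pg$, and (D3) holds with $\vec\gamma$ the values of $\pg$.
\item[(b)] If $s\ne\star$ or the declaration is small, $\pp$ has at most one decomposition.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take the shape given by Definition \ref{def-ind}, and put $\pg_l=([g'_l],\gamma_l)$. By (D3) and Lemma \ref{lem-iter}, $g'_l$ realizes $\pg_l$ in the denotation of $G_l$. The rest is (D1) and (D2).

(b) By Lemma \ref{lem-confl}, $K$ determines $c$ and the classes of $\pa$ and $\pg$. If $s\ne\star$, then $v$ determines their values. If the declaration is small, the denotations of the types in $\vec A_c$ and of the $G_l$ are small, so all these values are $\bullet$.
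\end{proof}

Part (b) is the only place where the restriction on eliminators is needed.

\begin{lem}[Computability of eliminators]
\label{lem-elim}
Let $E$ be the eliminator for an allowed sort $s'$, and assume that all the symbols before $E$ are computable. Then $E$ is computable for a suitable $\hat E$.
\end{lem}

\begin{proof}
The environment $\Gamma_E$ is total, by (A1) and Theorem \ref{thm-fund}. Fix $\px,\pP,\pM$ fitting its first part, and let $\bP(\py,\pz,\pp)\in|\bU_{s'}|$ be the value of $\pP\cdot\py\cdot\pz\cdot\pp$. This is the denotation of $U_E$.

By the clauses (app) and (symb) and uniqueness, the body of $H_l$ has denotation $\bP(\pj_l,\pk_l,\pg_l\cdot\pb)$. The body of $M_c$ has denotation $\bP(\py,\pz,\pp)$ when $(c,\pa,\pg)$ is a decomposition of the point $\pp$ of $\bI(\py,\pz)$.

\medskip\noindent{\bf Definition of $\hat E$, and (C2).} We take $\hat E(\px,\pP,\pM,\py,\pz,\pp)=e(\py,\pz,\pp)$, for a value $e(\py,\pz,\pp)\in|\bP(\py,\pz,\pp)|$ to be defined. By induction on $\alpha$, we define $e$ on the points of height $\alpha$ and prove the following.

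\begin{quote}
$(*_\alpha)$ Let $t\in\bI^\alpha(\py,\pz)_v$ and $\pp=([t],v)$. If $\vec x\,',P',\vec m',\vec y\,',\vec z\,'$ realize $\px,\pP,\pM,\py,\pz$, then $E(\vec x\,',P',\vec m',\vec y\,',\vec z\,',t)\in\bP(\py,\pz,\pp)_{e(\py,\pz,\pp)}$.
\end{quote}

Assume that this is done below $\alpha$. Take $t$ and realizers as in $(*_\alpha)$, and suppose that $t$ reduces to $c(\vec x_0,\vec y_0,\vec a\,',\vec g\,')$, with $c$ a constructor of $I$. Let $(c,\pa,\pg)$ be given by Lemma \ref{lem-dec}(a). Let $\sigma$ send $\vec x,P,\vec m,\vec y,\vec a,\vec g$ to the corresponding primed realizers.

Let $\vec b\,'$ realize a tuple $\pb$ fitting $\vec B_l$, and let $\sigma'$ extend $\sigma$ by $\vec b\mapsto\vec b\,'$. By Theorem \ref{thm-fund}, $\vec j_l^{\,\circ}\sigma'$ and $\vec k_l^{\,\circ}\sigma'$ realize $\pj_l$ and $\pk_l$, and the annotations $\vec B_l^{\,\circ}\sigma'$ are in $\SN$. By (D3), $g'_l\,\vec b\,'$ belongs to a stage $\beta<\alpha$. So $e(\pj_l,\pk_l,\pg_l\cdot\pb)$ is already defined, and $(*_\beta)$ applies to the recursive call in $r_l$. By Lemma \ref{lem-prod}(c), used once per variable of $\vec b$, the realizer $r_l^\circ\sigma$ realizes the point
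\[\ph_l=\big([r_l^\circ\sigma],\ \lam\,(\pb\mapsto e(\pj_l,\pk_l,\pg_l\cdot\pb))\big)\]
in the denotation of $H_l$. By Lemma \ref{lem-iter} applied to $M_c$,
\begin{equation}
\label{eq-rhs}
(m_c\,\vec y\,\vec a\,\vec g\,\vec r)^\circ\sigma\ \text{ realizes }\ \pM_c\cdot\py\cdot\pa\cdot\pg\cdot\ph\ \text{ in }\bP(\py,\pz,\pp).
\end{equation}

The value of the point in (\ref{eq-rhs}) does not depend on $t$, on its reduct, or on the chosen realizers. Indeed, if $s'=\star$, this value is $\bullet$. If $s'\ne\star$, the decomposition is unique by Lemma \ref{lem-dec}(b), and it determines $\ph$.

For a canonical $\pp$ of height $\alpha$, we let $e(\py,\pz,\pp)$ be this value. Such a $t$ and such a reduct exist, by Lemma \ref{lem-confl}. For a non-canonical $\pp$, we choose any member of $|\bP(\py,\pz,\pp)|$. By the independence just shown, the value in (\ref{eq-rhs}) is also $e(\py,\pz,\pp)$ when $\pp$ has height less than $\alpha$.

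We now prove $(*_\alpha)$ by induction on the reducts of the arguments of $E$, which are all in $\SN$. The realizer in question is neutral, so by (R3) it suffices to examine its one-step reducts. A step in an argument changes no point and keeps $t$ in $\bI^\alpha(\py,\pz)_v$, so the inner induction hypothesis applies. A step at the root is an $\iota$-step, with $t$ itself headed by a constructor of $I$. Its result is the realizer in (\ref{eq-rhs}). This proves $(*_\alpha)$, hence (C2).

\medskip\noindent{\bf(C3).} Assume that the left-hand side of the $\iota$-rule for $c$ evaluates under $\rho$ to $w$. The case $w=\bullet$ is (erase), so let $w\ne\bullet$. Then $s'\ne\star$ and $w=e(\py,\pz,\pp)$, where the variables $\vec x,P,\vec m,\vec y,\vec z$ evaluate under $\rho$ to $\px,\pP,\pM,\py,\pz$, and $c(\vec x_0,\vec y_0,\vec a,\vec g)\ev_\rho\pp$.

The point $\pp$ is canonical, so it has a unique decomposition $(c,\pa,\pg)$. We claim that $\vec a\ev_\rho\pa$ and $\vec g\ev_\rho\pg$. The classes agree, by Lemma \ref{lem-confl}. For the values, there are two cases.
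\begin{itemize}
\item[--] The declaration is small. The values of $\pa$ and $\pg$ are $\bullet$, and (erase) applies.
\item[--] $s\ne\star$. The value of $\pp$ is an atom, so it was obtained by (symb) from evaluations of $\vec a$ and $\vec g$. This atom codes the values so obtained. It also codes those of $\pa$ and $\pg$, so they are the same.
\end{itemize}

Let $\rho'$ send $\vec x,P,\vec m,\vec y,\vec a,\vec g$ to $\px,\pP,\pM,\py,\pa,\pg$. By Theorem \ref{thm-fund}, the terms $\vec B_l$, $\vec j_l$ and $\vec k_l$ evaluate as above under $\rho'$ and its extensions by tuples $\pb$. So (symb) and (abs) give $r_l\ev_{\rho'}\ph_l$.

By definition of $e$, the value of $\pM_c\cdot\py\cdot\pa\cdot\pg\cdot\ph$ is $w$. Since $w\neq\bullet$, all the values applied along the way are maps. So $m_c\,\vec y\,\vec a\,\vec g\,\vec r\ev_{\rho'}w$ by (app). Lemma \ref{lem-subs}, with the identity substitution, gives the same evaluation under $\rho$.
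\end{proof}

\subsection{Correctness of the conditions}

\begin{lem}[Computability of function symbols]
\label{lem-fun}
Let $f$ be a function symbol, with the earlier symbols interpreted as above. Then $f$ is computable, with $\hat f$ constantly $\bullet$.
\end{lem}

\begin{proof}
We first show that $\bI_\bullet=\SN$ for every primitive type $I$. We argue by induction on the declarations, and then on $t\in\SN$ ordered by reduction and the subterm relation. Suppose that $t\to^*c(\vec a\,',\vec g\,')$. Each $a'_i$ is in $\SN$, so it realizes $([a'_i],\bullet)$ in an earlier primitive type. Each $g'_l$ is in $\bI_\bullet$, by the inner induction hypothesis. Hence (D1) to (D3) hold, and $t\in\bI_\bullet$.

Now (C1) follows from (A1) and Theorem \ref{thm-fund}, and (C2) follows from Lemma \ref{lem-fo}. For (C3), a term headed by $f$ has no value other than $\bullet$.
\end{proof}

\begin{thm}[Strong normalization]
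Under the conditions of Definition \ref{def-cond}, every typable term is strongly normalizing for the union of $\to$ and $\eta$-reduction.
\end{thm}

\begin{proof}
We interpret the symbols in order, by Lemmas \ref{lem-cons}, \ref{lem-elim} and \ref{lem-fun}. A symbol stays computable when later ones are interpreted. Indeed, its environment, its output type and its $\iota$-rules mention no later symbol, and the argument for (C3) in Lemma \ref{lem-fun} holds for every extension. So Theorem \ref{thm-fund} applies to the whole signature.

Let $\vec x:\vec T\vdash t:T$. The environment is valid, hence total. Choose successively a value $v_i$ in the index set of the denotation of each $T_i$. The points $([x_i],v_i)$ form a fitting tuple, which is realized by the variables $\vec x$ themselves. By Theorem \ref{thm-fund}, $t^\circ$ belongs to a candidate, so $t^\circ\in\SN$. By Lemma \ref{lem-sim}, $t$ is strongly normalizing.
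\end{proof}

\section{Future directions of research}

\noindent{\bf Higher-order rules.} Theorem \ref{thm-fund} applies to any computable symbol, provided reduction of realizers stays confluent. For a symbol whose output type has sort $\star$, condition (C3) is automatic. The next step is to derive (C2) from the General Schema of \cite{Bla05}, and then (C3) for rules at the level of types.

\medskip\noindent{\bf Guarded fixpoints.} Rocq uses case analysis and fixpoints checked by a syntactic guard. The height of a point is the natural measure for them. It remains to prove that the guard makes it decrease.

\medskip\noindent{\bf Other declarations.} We have not considered mutual, nested or coinductive types, nor subtyping between instances of an inductive type \cite{TS18}.

\medskip\noindent{\bf Subject reduction with $\eta$.} Our proof does not use subject reduction and does not establish it. It is standard when $\approx$ is syntactic equality. For the calculus with $\eta$, it can now be studied with normalization available.

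\end{document}
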